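\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Hypoelliptic estimates with measurable coefficients]{Sharp hypoelliptic estimates for a linear model of the non-cutoff Boltzmann equation with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textsc{Abstract.} We study the optimal hypoelliptic estimate for a kinetic operator with a diffusion of order $2\sigma$ and a measurable coefficient. Continuity of the coefficient in position is always sufficient. Continuity in velocity is sufficient if and only if $\sigma\leq 1/4$. For coefficients depending only on time and position, we find the sharp gain of regularity for every $0<\sigma<1$. Without any continuity, there may be no gain at all.

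\section{Introduction}

The subject of this article is the kinetic operator
\begin{equation}\label{P}
P=\partial_t+v\cdot\partial_x+a(t,x,v)(-\tilde{\Delta}_v)^{\sigma},\quad t\in\rr,\ x,v\in\rr^n,
\end{equation}
with $0<\sigma<1$ and $n\geq1$, whose coefficient is a Borel function satisfying
\begin{equation}\label{ell}
0<a_0\leq a(t,x,v)\leq a_1<+\infty.
\end{equation}
The Fourier multiplier $(-\tilde{\Delta}_v)^{\sigma}$ has a smooth real symbol equal to $|\eta|^{2\sigma}$ for $|\eta|\geq2$. All our results hold equally for the fractional Laplacian itself. We write $D=-i\partial$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm. Given a compact set $K\subset\rr^{2n+1}$, we ask for which $s>0$ there is a constant $C$ such that
\begin{equation}\label{H}
\big\|\big(1+|D_t|^{\frac{s}{2\sigma+1}}+|D_x|^{\frac{s}{2\sigma+1}}+|D_v|^{s}\big)u\big\|\leq C\big(\|Pu\|+\|u\|\big),\quad u\in C_0^\infty(K).
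\end{equation}

This operator models the Boltzmann equation without angular cutoff. When $a$ is smooth with bounded derivatives, its hypoellipticity was studied in \cite{MX,CLX}, and Lerner, Morimoto and Pravda-Starov \cite{LMP} proved (\ref{H}) with the optimal exponent $s=2\sigma$. They deduced the analogous estimates in all Sobolev spaces by commuting derivatives with $a$. Since a measurable coefficient does not act on those spaces, we are concerned with the $L^2$ estimate only.

Alexandre \cite{A} then gave an elementary proof for a class of smooth coefficients, based on the work of Bouchut \cite{B}. Chen and Zhang \cite{CZ} obtained $L^p$ estimates for jump kernels that are measurable in $t$ and independent of $(x,v)$; see also \cite{HMP}. Niebel \cite{N} treated kernels depending on all the variables, and observed that uniform continuity of $a(t,x+tv,v)$ is enough for (\ref{P}). For second-order operators, Dong and Yastrzhembskiy \cite{DY} allow coefficients that are measurable in $t$ and have vanishing mean oscillation in $(x,v)$. All these results ask for some regularity in both position and velocity. We show that one of the two may be dropped.

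\begin{theorem}\label{T1}
Let $P$ be given by \emph{(\ref{P})} and \emph{(\ref{ell})}. Assume one of the following conditions:
\begin{itemize}
\item[(i)] $\sup_{t,v,\,|x-x'|\leq\delta}|a(t,x,v)-a(t,x',v)|\to0$ as $\delta\to0$;
\item[(ii)] $\sigma\leq1/4$, and $\sup_{t,x,\,|v-v'|\leq\delta}|a(t,x,v)-a(t,x,v')|\to0$ as $\delta\to0$.
\end{itemize}
Then \emph{(\ref{H})} holds with $s=2\sigma$ on every compact set $K$.
\end{theorem}

The second situation is natural for nonlinear models, where $a$ is a velocity average of the unknown, as in \cite{N}. The restriction $\sigma\leq1/4$ cannot be removed, and the next theorem says exactly what remains beyond it. Define
$$s_\sigma=\begin{cases}2\sigma&\text{if }0<\sigma\leq1/4,\\ 1/2&\text{if }1/4\leq\sigma\leq1/2,\\ \sigma&\text{if }1/2\leq\sigma<1.\end{cases}$$

\begin{theorem}\label{T2}
Let $K$ be a compact set with non-empty interior.
\begin{itemize}
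\item[(i)] If $a=a(t,x)$ satisfies \emph{(\ref{ell})}, then \emph{(\ref{H})} holds with $s=s_\sigma$. The constant does not depend on $a$ except through $a_0$ and $a_1$.
\item[(ii)] For every $s>s_\sigma$, there exist a coefficient $a=a(t,x)$ satisfying \emph{(\ref{ell})} for some $a_0,a_1$, and functions $u_j\in C_0^\infty(K)$, such that
$$\|Pu_j\|+\|u_j\|\leq1,\qquad \||D_v|^su_j\|\to+\infty,\qquad \||D_x|^{\frac{s}{2\sigma+1}}u_j\|\to+\infty.$$
\end{itemize}
\end{theorem}

One could still hope that (\ref{ell}) alone gives the optimal estimate for small $\sigma$, or at least some positive gain. This is false.

\begin{theorem}\label{T3}
Let $0<\sigma<1$ and let $K$ be a compact set with non-empty interior. There exist a Borel coefficient $a(t,x,v)$ taking only two positive values, and functions $u_j\in C_0^\infty(K)$, such that $\|u_j\|=1$ and $\|Pu_j\|\to0$, while each of
$$\||D_t|^\delta u_j\|,\qquad\||D_x|^\delta u_j\|,\qquad\||D_v|^\delta u_j\|$$
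tends to $+\infty$ for every $\delta>0$.
\end{theorem}

The ratio $a_1/a_0$ is large in these counterexamples, and it depends on $s$ in Theorem~\ref{T2}. We do not determine the best exponent for a prescribed ratio.

The proofs go as follows. When $a=a(t,v)$, we compare each Fourier mode in $x$ with a solution of a damped equation without transport. When $a=a(t,x)$, an oscillation of $a$ at frequency $(\tau,\xi)$ is felt only by velocities close to the hyperplane $\tau+v\cdot\xi=0$. Velocity averaging turns this into half a derivative in $v$ for bounded functions, which explains the threshold $2\sigma=1/2$. We then pass from bounded functions to $L^2$ through powers of the resolvent. These estimates are established in Section~\ref{key} and give Theorem~\ref{T1} in Section~\ref{S3}. Section~\ref{S4} proves Theorem~\ref{T2} by means of a self-similar array of obstacles, and Section~\ref{S5} proves Theorem~\ref{T3} by lamination. Two facts about the constant coefficient operator are kept for the appendix.

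We close with some comments on related work. The Aleksandrov estimate for second-order kinetic equations with measurable coefficients was obtained recently; see \cite{HZ} and the account in \cite{LMMNSZ}, which also notes that it fails for source terms of low integrability when the ellipticity ratio is large. Coefficients depending on $(t,v)$ were treated in \cite{LMM} by a Fourier cancellation argument. These are $L^\infty$ bounds for the solution rather than estimates of type (\ref{H}). For parabolic equations in one dimension, counterexamples to Sobolev estimates with $p\neq2$ are given in \cite{DL}. Our use of laminates follows the ideas of \cite{CFM,AFS}. Lemma~\ref{red} adapts the arguments of \cite{B,A}, and other borrowed tools are credited where they occur.

\section{Two key hypoelliptic estimates}\label{key}

Set
$$\alpha=2\sigma,\quad X=\partial_t+v\cdot\partial_x,\quad A=|D_v|^\alpha,\quad P_a=X+aA,\quad R(u)=\|P_au\|+\|u\|.$$
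As $P-P_a$ is bounded on $L^2$, we work with $P_a$. In this section, the constants implied by $\lesssim$ depend only on $n,\sigma,s,a_0,a_1$ and on fixed cutoff functions.

\begin{proposition}\label{P1}
If $a=a(t,v)$ satisfies \emph{(\ref{ell})}, then $\|Au\|\lesssim R(u)$ for all $u\in C_0^\infty(\rr^{2n+1})$.
\end{proposition}

\begin{proposition}\label{P2}
If $a=a(t,x)$ satisfies \emph{(\ref{ell})}, then $\||D_v|^{s_\sigma}u\|\lesssim R(u)$ for all $u\in C_0^\infty(\rr^{2n+1})$.
\end{proposition}

By mollification and dominated convergence, it is enough to prove both for $a\in C_b^\infty$, the space of smooth functions with bounded derivatives.

\subsection{Some reductions}
The variables dual to $t,x,v$ are $\tau,\xi,\eta$. The symbols
$$N=|\xi|^{\frac1{1+\alpha}},\qquad\Theta=(1+|\eta|^2+N^2)^{1/2}$$
are identified with the corresponding Fourier multipliers. The maps
\begin{equation}\label{Gamma}
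\Gamma(t,x,v)=(t_0+r^\alpha t,\ x_0+r^\alpha tv_0+r^{1+\alpha}x,\ v_0+rv),
\end{equation}
with base point $(t_0,x_0,v_0)$ and ratio $r>0$, satisfy $P_{a\circ\Gamma}(u\circ\Gamma)=r^\alpha(P_au)\circ\Gamma$. They preserve both classes of coefficients above, and we call their use scaling.

Let $\cH=\{u\in L^2:Xu,Au\in L^2\}$, with its graph norm. The space $C_0^\infty$ is dense in $\cH$: mollify in $x$, then mollify and truncate in $v$, then mollify in $t$ and truncate in $(t,x)$. We also recall that, for $\zeta\in C_b^\infty$, the commutator $[A,\zeta]$ is bounded on $L^2$ if $\alpha<1$, and that $\|[A,\zeta]u\|\leq C_\zeta\|\langle D_v\rangle^{\alpha/2}u\|$ in all cases.

Let $\hat u$ be the Fourier transform in $(x,v)$, and $\|\cdot\|_\xi$ the $L^2$ norm in $(t,\eta)$ for fixed $\xi\neq0$. The operator $X$ becomes $\partial_t-\xi\cdot\partial_\eta$. On each characteristic line, $\sup|\hat u|^2$ is at most the product of the $L^2(dt)$ norms of $\hat u$ and $\widehat{Xu}$. Integrating over the lines gives, for $r>0$,
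\begin{equation}\label{tr1}
\|\langle\eta/r\rangle^{-1}\hat u\|_\xi^2\lesssim\frac r{|\xi|}\|\hat u\|_\xi\|\widehat{Xu}\|_\xi.
\end{equation}
Fix an even function $\phi\in C_0^\infty(-2,2)$ with $0\leq\phi\leq1$ and $\phi=1$ on $[-1,1]$. Applying (\ref{tr1}) to $\phi(|\eta|/r)\hat u$, we get
\begin{equation}\label{tr2}
\|\hat u\|_\xi\lesssim\frac r{|\xi|}\|\un_{|\eta|\leq2r}\widehat{Xu}\|_\xi+\|\un_{|\eta|\geq r}\hat u\|_\xi.
\end{equation}
Finally, we put $E_s(u)=\|\Theta^su\|+\|\Theta^{s-\alpha}Xu\|$.

\begin{lemma}\label{red}
Let $\alpha/2\leq s\leq\alpha$ and let $a$ satisfy \emph{(\ref{ell})}. Assume that $s=\alpha$ or $a=a(t,x)$. For $u\in C_0^\infty$,
\begin{equation}\label{ra}
E_s(u)\lesssim R(u)+\||D_v|^su\|.
\end{equation}
If $s>\alpha/2$, we also have
\begin{equation}\label{rb}
E_s(u)\lesssim R(u)+\|N^su\|,\qquad E_s(u)\lesssim R(u)+\|A^{1/2}N^{s-\alpha/2}u\|.
\end{equation}
If $u\in C_0^\infty(K)$, the left-hand side of \emph{(\ref{H})} is at most $C_KE_s(u)$.
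\end{lemma}

\begin{proof}[Proof of Lemma~\ref{red}]
The operator $|D_v|^{s-\alpha}$ commutes with $a$, so $\|\Theta^{s-\alpha}Xu\|\lesssim\|P_au\|+\||D_v|^su\|$. For $0<\eps\leq1$, we use (\ref{tr2}) with $r=\eps N$ in the region $N\geq1$, and find
\begin{equation}\label{tr3}
\|N^su\|\lesssim\|u\|+\eps\|\Theta^{s-\alpha}Xu\|+\|\un_{|\eta|\geq\eps N}N^su\|.
\end{equation}
The choice $\eps=1$ proves (\ref{ra}).

Let now $\beta=2s-\alpha\in(0,s]$, and pair $P_au$ with $\Theta^\beta u$. Since $|\xi\cdot\partial_\eta\Theta^\beta|\lesssim N^s\Theta^s$, we have $|\re(Xu,\Theta^\beta u)|\lesssim\|N^su\|E_s(u)$. Moreover,
$$(aAu,\Theta^\beta u)=\|a^{1/2}|D_v|^su\|^2+\big(a|D_v|^su,|D_v|^{\alpha-s}(\Theta^\beta-|D_v|^\beta)u\big),$$
and $0\leq|\eta|^{\alpha-s}(\Theta^\beta-|\eta|^\beta)\leq|\eta|^{\alpha-s}\langle N\rangle^\beta\leq\delta|\eta|^s+C_\delta\langle N\rangle^s$ for any $\delta>0$. It follows that
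$$\||D_v|^su\|^2\lesssim(R(u)+\|N^su\|)E_s(u).$$
With (\ref{ra}), this gives the first estimate in (\ref{rb}). The second follows from the first and (\ref{tr3}) with $\eps$ small.

For the last assertion, only $D_t$ needs attention, and only in the region $|\tau|\geq\Theta^{1+\alpha}$. There, writing $\mathcal F$ for the full Fourier transform, the identity $\partial_tu=Xu-\partial_x\cdot(vu)$ gives
$$|\tau|^{\frac s{1+\alpha}}|\mathcal Fu|\leq\Theta^{s-\alpha}|\mathcal F(Xu)|+N^s|\mathcal F(vu)|.$$
We conclude with $\|N^s(vu)\|=\|vN^su\|\leq C_K\|N^su\|$.
\end{proof}

\subsection{Coefficients independent of the position}
Recall that $A$ is the singular integral operator with jump kernel $c_{n,\alpha}|h|^{-n-\alpha}$. Fix a Gaussian $k(h)=ce^{-|h|^2}$, $c>0$, lying below this kernel, and let $B=A+k*_v$. Then
\begin{equation}\label{B}
Bw(v)=\mathrm{p.v.}\int\big(w(v)-w(v+h)\big)\Big(\frac{c_{n,\alpha}}{|h|^{n+\alpha}}-k(h)\Big)dh+\|k\|_{L^1}w(v),
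\end{equation}
and the symbol $|\eta|^\alpha+\hat k(\eta)$ of $B$ is bounded below by a positive constant. The next lemma is a form of Kato's inequality \cite{K}.

\begin{lemma}\label{kato}
Let $a=a(t,v)\in C_b^\infty$ satisfy \emph{(\ref{ell})}. For all $\xi\in\rr^n$ and all complex-valued $u\in C_0^\infty(\rr^{n+1}_{t,v})$,
$$\|u\|\lesssim\|(\partial_t+iv\cdot\xi+aB)u\|.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{kato}]
Let $F=(\partial_t+iv\cdot\xi+aB)u$ and $G=(|F|^2+\delta^2)^{1/2}-\delta$ with $\delta>0$. Then $G\in H^\infty(\rr^{n+1})$ and $0\leq G\leq|F|\leq G+\delta$. Pairing with $Bw$ gives the a priori estimate
$$a_0\|Bw\|\leq\|(\partial_t+aB)w\|.$$
By the method of continuity and difference quotients, the equation $(\partial_t+aB)w=G$ has a real solution $w\in H^\infty(\rr^{n+1})$, and $\|w\|\lesssim\|F\|$.

If $m=\sup(|u|-w)$ is positive, it is attained at some point. After multiplying $u$ by a constant of modulus one, we may assume that $u\geq0$ at this point. Then $\re u-w$ also attains its maximum $m$ there, and $\re(iv\cdot\xi\,u)=0$ there. By (\ref{B}), we get $a_0\|k\|_{L^1}m\leq\re F-G\leq\delta$. Hence $|u|\leq w+C\delta$ everywhere. We take the $L^2$ norm over the support of $u$ and let $\delta\to0$.
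\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
By scaling, Lemma~\ref{kato} gives, for every $r>0$,
$$r^\alpha\|\hat u\|_\xi\lesssim\|\widehat{P_au}\|_\xi+r^\alpha\|\hat k(\eta/r)\hat u\|_\xi.$$
Taking $r=\eps N$ and using (\ref{tr1}), we find
$$N^\alpha\|\hat u\|_\xi\lesssim\eps^{-\alpha}\|\widehat{P_au}\|_\xi+\big(\eps N^\alpha\|\hat u\|_\xi\|\widehat{Xu}\|_\xi\big)^{1/2}.$$
Therefore $\|N^\alpha u\|\lesssim\eps^{-\alpha}\|P_au\|+\eps E_\alpha(u)$. For small $\eps$, (\ref{rb}) yields $E_\alpha(u)\lesssim R(u)$.
\end{proof}

\subsection{Energy estimates via velocity averaging}
For the rest of this section $a=a(t,x)$, and functions may be taken real. Since $a$ commutes with $A^{1/2}$,
\begin{equation}\label{energy}
a_0\|A^{1/2}u\|^2\leq(P_au,u).
\end{equation}
This proves Proposition~\ref{P2} when $\alpha\geq1$.

Let $\alpha/2<s\leq\alpha$ and $\beta=2s-\alpha$. Then $N^\beta=|D_x|^\gamma$ with $0<\gamma<1$. As in \cite{CC}, we use the pointwise identity
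$$N^\beta(FG)=FN^\beta G+GN^\beta F-2\mathcal C(F,G),\qquad\mathcal C(F,G)=\frac{c_{n,\gamma}}2\int\frac{\delta_hF\,\delta_hG}{|h|^{n+\gamma}}dh,$$
where $\delta_hF=F(x+h)-F(x)$. We have $\int\mathcal C(F,F)=\|N^{\beta/2}F\|^2\leq\|F\|\|N^\beta F\|$, and so
\begin{equation}\label{bil}
\|N^\beta(FG)\|_{L^1}\lesssim\|F\|\|N^\beta G\|+\|G\|\|N^\beta F\|.
\end{equation}
For $u\in C_0^\infty$ and $F=A^{1/2}u$, the same identity gives
$$(P_au,N^\beta u)=\int a\,\mathcal C(F,F)+\frac12\int aN^\beta(F^2).$$
Since $\mathcal C(F,F)\geq0$, we deduce from (\ref{rb}) that
\begin{equation}\label{rho}
E_s(u)^2\lesssim R(u)^2+\Big|\int aN^\beta\rho\,dtdx\Big|,\qquad\rho(t,x)=\int|A^{1/2}u|^2dv.
\end{equation}
No smoothness of $a$ has been used so far.

\begin{lemma}\label{bounded}
Let $\alpha<1$ and $s=\min(\alpha,1/2)$. If $u\in\cH\cap L^\infty$ is supported in a compact set $Q$, then
$$\||D_v|^su\|\leq C\big(\|P_au\|+\|u\|_{L^\infty}\big),\qquad C=C(n,\sigma,a_0,a_1,Q).$$
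\end{lemma}

\begin{proof}[Proof of Lemma~\ref{bounded}]
Mollifying in $x$ and then in $(t,v)$, we may assume that $u\in C_0^\infty$. Replacing $a$ by $a_0$ outside the projection of $Q$ does not change $P_au$. Then $b=a-a_0$ is bounded in $L^2\cap L^\infty(\rr^{n+1})$, and the integral in (\ref{rho}) equals $I=\int bN^\beta\rho$.

Choose a real even $\psi\in C_0^\infty(\{1/2<|\eta|<2\})$ with $\sum_{M\in2^{\zz}}M^\alpha\psi(\eta/M)^2=|\eta|^\alpha$, and set $u_M=\psi(D_v/M)u$. Then
$$I=\sum_MM^\alpha\int bN^\beta(u_M^2)\,dtdxdv.$$
Write $E=E_s(u)$. By (\ref{bil}), the terms with $M\leq1$ contribute $O(\|u\|E)$. For $M>1$ and a large parameter $\Lambda$, we split
$$u_M=u_M'+u_M'',\qquad u_M'=\phi(N/(\Lambda M))u_M.$$

\emph{High frequencies in $x$.} We have $u_M^2-(u_M')^2=u_M''(u_M+u_M')$, and $N\geq\Lambda M$ on the spectrum of $u_M''$. By (\ref{bil}), this part contributes at most a constant times
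$$\sum_MM^\alpha\big(\|u_M''\|\|N^\beta u_M\|+\|u_M\|\|N^\beta u_M''\|\big)\lesssim\Lambda^{-s}E^2+\Lambda^{s-\alpha}E\,\|\un_{|\eta|\leq2N/\Lambda}N^su\|.$$
If $s<\alpha$, this is $o(1)E^2$ as $\Lambda\to\infty$. If $s=\alpha$ the same is true, because the last norm is $O(\Lambda^{-1/2}E)$ by (\ref{tr1}).

\emph{Low frequencies in $x$.} Let $W_M=(u_M')^2$, whose spectrum lies in $\{N\leq4\Lambda M\}$. The operator $N^\beta\phi(\Lambda N/M)$ has norm $O((M/\Lambda)^\beta)$ on $L^1$. As $\alpha+\beta=2s$, the part $\phi(\Lambda N/M)W_M$ contributes $O(\Lambda^{-\beta}E^2)$ in total.

\emph{Remaining frequencies.} By Plancherel's formula, what is left is bounded by
\begin{equation}\label{left}
C_\Lambda\sum_{M>1}M^{2s}\|b_M\|\,\Big\|\un_{N\geq M/\Lambda}\int W_Mdv\Big\|,\qquad b_M=\un_{M/\Lambda\leq N\leq4\Lambda M}\,b,
\end{equation}
with norms in $L^2(\rr^{n+1}_{t,x})$. Note that $\sum\|b_M\|^2\leq C_\Lambda$. We argue as in the averaging lemma of \cite{GLPS}. For $N\geq M/\Lambda$,
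$$\int\frac{\langle v\rangle^{-2n}dv}{M^{2\alpha}+(\tau+v\cdot\xi)^2}\lesssim\frac1{M^\alpha|\xi|}\leq C_\Lambda M^{-1-2\alpha}.$$
By the Cauchy--Schwarz inequality in $v$, the last norm in (\ref{left}) is therefore at most
$$C_\Lambda M^{-\frac12-\alpha}\big(M^\alpha\|\langle v\rangle^nW_M\|+\|\langle v\rangle^nXW_M\|\big).$$
Now $XW_M=2u_M'Xu_M'$. Also $\langle v\rangle^n|u_M'|\leq C\|u\|_{L^\infty}$, since $u_M'$ is the convolution of the compactly supported function $u$ with a rescaled Schwartz kernel and $M>1$. The commutator of $X$ with the multiplier defining $u_M'$ has a symbol bounded by $C_\Lambda M^\alpha$. With $\un_M$ the indicator of $\{M/2\leq|\eta|\leq2M\}$, it follows that
$$M^\alpha\|u_M'\|+\|Xu_M'\|\leq C_\Lambda M^{\alpha-s}e_M,\qquad e_M=\|\un_M\Theta^su\|+\|\un_M\Theta^{s-\alpha}Xu\|.$$
Since $\sum e_M^2\lesssim E^2$ and $s\leq1/2$, the quantity (\ref{left}) is at most
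$$C_\Lambda\|u\|_{L^\infty}\sum_{M>1}M^{s-\frac12}\|b_M\|e_M\leq C_\Lambda\|u\|_{L^\infty}E.$$
Altogether $|I|\leq o(1)E^2+C_\Lambda\|u\|_{L^\infty}E$, and we conclude from (\ref{rho}) by taking $\Lambda$ large.
\end{proof}

\subsection{From bounded functions to powers of the resolvent}\label{res}
Let $a=a(t,x)\in C_b^\infty$. For $g\in H^\infty(\rr^{2n})$, the Cauchy problem $P_au=0$, $u(t')=g$, has a unique solution $u(t)=U(t,t')g$ in $C([t',\infty);H^\infty)$. This follows in the usual way from the energy estimates for the derivatives of $u$, using that $a$ commutes with $A^{1/2}$; see also \cite{MX}. The inequality $\int|u|^{p-2}u\,Au\,dv\geq0$ shows that $U(t,t')$ is a contraction for every $L^p$ norm, $2\leq p\leq\infty$.

From now on in this section, $\alpha<1$. Using (\ref{rho}) with $s=\alpha$, together with (\ref{energy}) and $N^\alpha a\in L^\infty$, we get $\|u\|_{\cH}\leq C_{a,\lambda}\|(P_a+\lambda)u\|$ for $\lambda>0$. The constant is uniform along the segment joining $a$ to $1$. By Lemma~\ref{const} and the method of continuity, $P_a+\lambda:\cH\to L^2$ is an isomorphism. By (\ref{energy}), $\|(P_a+\lambda)^{-1}\|_{L^2\to L^2}\leq1/\lambda$. The constant $C_{a,\lambda}$ plays no further role.

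The following bound is of Nash type; see \cite{AN} for much finer results on rough symmetric kernels.

\begin{lemma}\label{nash}
Let $d=n(2+\alpha)/\alpha$. For $2\leq p\leq q\leq\infty$ and $t>t'$,
$$\|U(t,t')\|_{L^p\to L^q}\lesssim(t-t')^{-d(\frac1p-\frac1q)}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{nash}]
Let $u(t)=U(t,0)g$ and $0\neq\chi\in C_0^\infty(0,1)$. Then $\chi u\in\cH$, and (\ref{energy}) and (\ref{ra}) give $\|\Theta^{\alpha/2}(\chi u)\|\lesssim\|g\|$. By Sobolev embedding, $\|\chi u\|_{L^2_tL^{2\kappa}_{x,v}}\lesssim\|g\|$ for some $\kappa=\kappa(n,\alpha)>1$. As the $L^{2\kappa}$ norm of $u(t)$ is non-increasing, $\|U(1,0)\|_{L^2\to L^{2\kappa}}\lesssim1$.

By scaling and interpolation with the $L^\infty$ bound, the propagator over an interval of length $2^{-i-1}$ maps $L^{2\kappa^i}$ to $L^{2\kappa^{i+1}}$ with norm at most $(C2^{id})^{\kappa^{-i}}$. The product of these numbers over $i\geq0$ converges, so $\|U(1,0)\|_{L^2\to L^\infty}\lesssim1$. Interpolation and scaling complete the proof.
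\end{proof}

\begin{lemma}\label{power}
Let $s=\min(\alpha,1/2)$. There is an integer $k=k(n,\alpha)\geq2$ such that, for all $\lambda>0$,
$$\||D_v|^s(P_a+\lambda)^{-k}\|_{L^2\to L^2}\lesssim\lambda^{\frac s\alpha-k}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{power}]
By scaling, we take $\lambda=1$. Consider the translation invariant norms
$$\|u\|_{(p)}^2=\int_\rr\int_{\rr^{2n}}\|u(t,\cdot)\|^2_{L^p(B(y,1))}\,dydt,\qquad2\leq p\leq\infty.$$
The norm $\|\cdot\|_{(2)}$ is a multiple of $\|\cdot\|$. Fix $\zeta\in C_0^\infty(\rr^{2n+1})$ equal to $1$ on $[-1,1]^{2n+1}$. Let $\zeta_z=\zeta\circ\Gamma^{-1}$, where $\Gamma$ has base point $z=(t_0,x_0,v_0)$ and ratio $1$, and let $\un_z$ be the indicator of its support. The map $(x_0,v_0)\mapsto(x_0+(t-t_0)v_0,v_0)$ preserves measure. Hence both $\int\|\zeta_zu\|^2_{L^2_tL^p_{x,v}}dz$ and $\int\|\un_zu\|^2_{L^2_tL^p_{x,v}}dz$ are comparable to $\|u\|_{(p)}^2$.

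We have $|X\zeta_z|\lesssim\un_z$ and, for $0<\gamma<1$,
\begin{equation}\label{comm}
\big|[|D_v|^\gamma,\zeta_z]u\big|(v)\lesssim\int\big(\un_z(v)+\un_z(v+h)\big)|u(v+h)|\frac{\min(1,|h|)}{|h|^{n+\gamma}}dh,
\end{equation}
the variables $(t,x)$ being fixed. The kernel is integrable, so Minkowski's inequality gives, for $u\in\cH$,
\begin{equation}\label{loc}
\int\|P_a(\zeta_zu)\|^2_{L^2_tL^p_{x,v}}dz\lesssim\|P_au\|_{(p)}^2+\|u\|_{(p)}^2.
\end{equation}
The function $w=\zeta_zu$ is supported in a time interval of fixed length, and $w(t)=\int_{-\infty}^tU(t,t')P_aw(t')dt'$. By Lemma~\ref{nash} and Young's inequality,
$$\|w\|_{L^2_tL^q_{x,v}}\lesssim\|P_aw\|_{L^2_tL^p_{x,v}}\ \text{ if }\ 0\leq\frac1p-\frac1q\leq\frac1{2d},\qquad\|w\|_{L^\infty}\lesssim\|P_aw\|_{L^2_tL^\infty_{x,v}}.$$
For such $p$ and $q$, we thus have $\|u\|_{(q)}\lesssim\|P_au\|_{(p)}+\|u\|_{(p)}$.

Choose $2=p_0<\dots<p_{k-1}=\infty$ with $1/p_j-1/p_{j+1}\leq1/(2d)$. For $f\in L^2$, let $u_i=(P_a+1)^{-i}f$, so that $P_au_i=u_{i-1}-u_i$. Induction on $j$ gives $\|u_i\|_{(p_j)}\lesssim\|f\|$ for $j\leq i\leq k$. With $u=u_k$, we therefore have $\|u\|_{(\infty)}+\|P_au\|_{(\infty)}\lesssim\|f\|$, and (\ref{loc}) implies
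$$\int\big(\|\zeta_zu\|_{L^\infty}^2+\|P_a(\zeta_zu)\|^2\big)dz\lesssim\|f\|^2.$$
Lemma~\ref{bounded}, applied to $(\zeta_zu)\circ\Gamma$, now shows that $\int\||D_v|^s(\zeta_zu)\|^2dz\lesssim\|f\|^2$. By (\ref{comm}) with $\gamma=s$, we conclude that $\||D_v|^su\|\lesssim\|f\|$.
\end{proof}

\subsection{From powers of the resolvent to the a priori estimate}
If $1/2<\alpha<1$, then $s=1/2<\alpha$, and we write
$$(P_a+1)^{-1}=(k-1)\int_0^\infty\mu^{k-2}(P_a+1+\mu)^{-k}d\mu.$$
By Lemma~\ref{power}, this integral converges in operator norm after $|D_v|^s$ is applied. Proposition~\ref{P2} follows in this range.

Assume now that $s=\alpha\leq1/2$. The integral then diverges logarithmically, and two more steps are needed. Let $G$ be the forward solution operator of $X+A$, and $T=AG$. By Lemma~\ref{const}, both $T$ and $GA$ are bounded on $L^2$.

\begin{lemma}\label{band}
Let $m\geq1$ and $\mu>0$. If $g\in L^2$ has its spectrum in $\{e^{-m}\leq|\eta|/\mu\leq e^m\}$, then
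$$\|g\|\lesssim\sqrt m\,\|g+(a-1)Tg\|.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{band}]
By scaling, $\mu=1$. The function $u=Gg$ belongs to $\cH$ and satisfies $\|u\|\lesssim e^{\alpha m}\|g\|$. Let $f=P_au=g+(a-1)Au$, and let $\Pi$ be the projection on the given band. Since $\Pi$ commutes with $a$,
\begin{equation}\label{gPi}
\|g\|\lesssim\|f\|+\|\Pi Au\|.
\end{equation}
Put $J_\lambda=\lambda(P_a+\lambda)^{-1}$ and $q_\lambda=J_\lambda(1-J_\lambda)f$. We have $\lambda\partial_\lambda J_\lambda=J_\lambda(1-J_\lambda)$. With $h=(P_a+\lambda)^{-1}J_\lambda f$, so that $q_\lambda=P_ah$, we get
$$\tfrac12\lambda\partial_\lambda\|J_\lambda f\|^2=(P_ah,P_ah+\lambda h)\geq\|q_\lambda\|^2.$$
This is the quadratic estimate for accretive operators \cite{M}: $\int_0^\infty\|q_\lambda\|^2d\lambda/\lambda\leq\|f\|^2/2$.

By Lemma~\ref{power}, $\|AJ_\lambda^k\|\lesssim\lambda$, and $J_\lambda\to1$ strongly as $\lambda\to\infty$. Integrating the derivative of $J_\lambda^k/k-J_\lambda^{k+1}/(k+1)$, we obtain
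$$\Pi Au=k(k+1)\int_0^\infty\Pi AJ_\lambda^k(1-J_\lambda)^2u\,\frac{d\lambda}\lambda.$$
Since $(1-J_\lambda)^2u=\lambda^{-1}q_\lambda$, the norm of the integrand is at most a constant times each of
$$\lambda\|u\|,\qquad\|q_\lambda\|,\qquad e^{\alpha m}\lambda^{-1}\|f\|.$$
We use these bounds on $(0,\delta e^{-\alpha m})$, $(\delta e^{-\alpha m},e^{\alpha m})$ and $(e^{\alpha m},\infty)$ respectively. This gives
$$\|\Pi Au\|\lesssim\delta\|g\|+(m+|\log\delta|)^{1/2}\|f\|,$$
and (\ref{gPi}) proves the lemma once $\delta$ is fixed small.
\end{proof}

We glue the bands with slowly varying cutoffs, as in Sj\"ostrand's proof of Wiener's lemma \cite{S}. Choose a real $\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\zz}\chi(\cdot-j)^2=1$, and set
\begin{equation}\label{chij}
\chi_j=\chi(m^{-1}\log|D_v|-j).
\end{equation}
For $u\in C_0^\infty$ and $g=(X+A)u$, we have $Au=Tg$ and
$$\chi_jg+(a-1)T\chi_jg=\chi_jP_au+(a-1)[T,\chi_j]g.$$
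Lemmas~\ref{band} and \ref{const} give
$$\|g\|^2=\sum_j\|\chi_jg\|^2\lesssim m\|P_au\|^2+m^{-1}\|g\|^2.$$
For a fixed large $m$, we get $\|Au\|\lesssim\|g\|\lesssim\|P_au\|$. The proof of Proposition~\ref{P2} is complete. \qed

\section{Proof of Theorem~\ref{T1}}\label{S3}

By Lemma~\ref{red}, it suffices to bound $\|Au\|$ for $u\in C_0^\infty(K)$. Let $C_1$ be a constant valid in Propositions~\ref{P1} and \ref{P2}, and let $\delta=1/(2C_1)$.

In case (i), choose finitely many $\zeta_j\in C_0^\infty(\rr^n_x)$ with sum $1$ on $K$, and points $x_j$, such that $a_j=a(t,x_j,v)$ satisfies $|a-a_j|\leq\delta$ on the support of $\zeta_j$. The function $\zeta_j$ commutes with $A$, and $X\zeta_j$ is bounded on $K$. Proposition~\ref{P1} for $a_j$ gives
\begin{equation}\label{freeze}
\|A(\zeta_ju)\|\leq C_KR(u)+C_1\delta\|A(\zeta_ju)\|.
\end{equation}

In case (ii), take instead $\zeta_j\in C_0^\infty(\rr^n_v)$ and $a_j=a(t,x,v_j)$. Now $X\zeta_j=0$ and $[A,\zeta_j]$ is bounded. Thus $\|P_a(\zeta_ju)\|\leq C_KR(u)$ and
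$$\|(a-a_j)A(\zeta_ju)\|\leq\delta\|\zeta_jAu\|+C_K\|u\|\leq\delta\|A(\zeta_ju)\|+C_K\|u\|.$$
Since $s_\sigma=\alpha$, Proposition~\ref{P2} gives (\ref{freeze}) again. In both cases we absorb the last term and sum over $j$. \qed

\section{Proof of Theorem~\ref{T2}}\label{S4}

Part (i) follows from Proposition~\ref{P2} and Lemma~\ref{red}. If $s>\alpha$, part (ii) is obtained with $a=1$ by scaling a fixed test function with a ratio $r\to0$. The other cases rest on the next proposition.

\begin{proposition}\label{P3}
Let $n=1$, $\alpha>1/2$ and $\max(\alpha,1)/2<s<1$. There exist $\Lambda>1$, a compact set $K_0$, coefficients $1\leq a^{(k)}(t,x)\leq\Lambda$ and functions $w_k\in C_0^\infty(K_0)$ such that $\|P_{a^{(k)}}w_k\|+\|w_k\|$ is bounded and $\||D_v|^sw_k\|\to\infty$.
\end{proposition}

Informally, a thin obstacle on which $a$ is large casts a shadow, which spreads into a fan of beams. We place smaller obstacles inside each beam, aligned with its velocity, and repeat. Each step reduces the amplitude by a factor that is independent of the ratio between consecutive scales.

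\subsection{The coefficients}
We write $z=(x,v)$, and $U_0(t)$ for the propagator of $X+A$. Let $\chi=\un_{[-1,1]}(x)$ and $W(t)=U_0(t)\chi$. Let $q_\lambda$ be the density with Fourier transform $e^{-\lambda|\xi|^\alpha}$. It is a mixture of centered Gaussians, hence positive and strictly decreasing on $(0,\infty)$. We have
$$W(t,x,v)=(\chi*q_\lambda)(x-tv),\qquad e^{-A}W(t,x,v)=(\chi*q_{\lambda+t^\alpha})(x-tv),\qquad\lambda=\frac{t^{1+\alpha}}{1+\alpha}.$$
Since $\int_{-1}^1q_\lambda$ is strictly decreasing in $\lambda$, there are $c_0,c_1\in(0,1/2]$ such that
\begin{equation}\label{c1}
(1-e^{-A})W\geq2c_1\quad\text{on }\mathcal B=[1,3/2]\times[-c_0,c_0]^2.
\end{equation}
Fix $0<\eps<s-\max(\alpha,1)/2$. For a small $\theta>0$, set
$$\ell=\theta^{1+\alpha},\quad\kappa=\theta\ell,\quad S=\theta^{\alpha-\eps},\quad L=4\theta^{\min(\alpha,1)},\quad Y=\theta^{-\eps}/2.$$
Let $\mathcal I$ be the set of points $\iota=(t_\iota,x_\iota,v_\iota)$ of $\mathcal B$ lying in the lattice $S\zz\times L\zz\times\theta^{1-\eps}\zz$. Let $\Gamma_\iota$ be the map (\ref{Gamma}) with base point $(t_\iota+\kappa,x_\iota,v_\iota)$ and ratio $\theta$. It also acts on the variables $(t,x)$ alone. With
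$$Z=[1,2]\times[-1,1],\qquad Z^*=[0,2]\times[-Y,Y],$$
we have, for small $\theta$,
\begin{equation}\label{geo}
\Gamma_\iota(Z^*)\subset Z\cap\{t_\iota+\kappa\leq t\leq t_\iota+S/2\},\qquad\Gamma_\iota(Z^*)\cap\Gamma_{\iota'}(Z)=\emptyset\quad(\iota\neq\iota').
\end{equation}
Indeed, $\kappa+2\theta^\alpha\leq S/2$, and $|x-x_\iota|<2\theta^\alpha\leq L/2$ on $\Gamma_\iota(Z^*)$. If $\iota$ and $\iota'$ differ only in velocity, the axes of the two sets are at distance at least $\theta^{\alpha+1-\eps}=2Y\ell$ at the times met by $\Gamma_{\iota'}(Z)$.

Choose $\varphi\in C_0^\infty(0,1)$ with $0\leq\varphi\leq2$ and $\int\varphi=1$. Choose $\chi_\theta\in C_0^\infty(-1-\theta,1+\theta)$ with $\chi\leq\chi_\theta\leq1$. Define
$$b(t,x)=\sum\frac1\kappa\varphi\Big(\frac{t-t_\iota}\kappa\Big)\chi_\theta\Big(\frac{x-x_\iota}\ell\Big),\qquad b_0=0,\qquad b_{k+1}=b+\sum_{\iota\in\mathcal I}b_k\circ\Gamma_\iota^{-1},$$
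where the first sum runs over the distinct pairs $(t_\iota,x_\iota)$. We call the supports of its terms obstacles. By (\ref{geo}), each $b_k$ is supported in $Z$, and $0\leq b_k\leq2/\kappa$.

Let $\bar b_k(t)=\sup_xb_k(t,x)$. There are at most $1/S$ times $t_\iota$, so $\int\bar b_{k+1}\leq S^{-1}+\theta^\eps\int\bar b_k$. Hence
\begin{equation}\label{bbar}
\theta^\alpha\int\bar b_k\,dt\leq2\theta^\eps\leq1.
\end{equation}
Induction and (\ref{geo}) also give the following property.
\begin{itemize}
\item[(S)] At each time, the support of $b_k(t,\cdot)$ is covered by intervals of length $4\ell^{i+1}$ whose centers lie in $[-1,1]$ and are $L\ell^i$-separated, for some $i\geq0$. For $b_{k+1}-b$, one can take $i\geq1$.
\end{itemize}
Let $\mathcal A_k$ be the set of $a\in C_b^\infty([0,2]\times\rr)$ such that $1\leq a\leq1+\bar b_k(t)$ everywhere and $a=1+b_k$ on $Z^*$. By (\ref{geo}),
\begin{equation}\label{Ak}
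a\in\mathcal A_{k+1}\quad\Longrightarrow\quad a\circ\Gamma_\iota\in\mathcal A_k\ \text{ for all }\iota\in\mathcal I.
\end{equation}

\subsection{Barriers}
Set $B=10/c_1$. For $\delta_0>0$, let $\mathcal G$ be the set of real functions $g\in\rr+H^\infty(\rr^2)$ such that
\begin{equation}\label{G}
|g(z)|\leq B\langle\theta z\rangle^\sigma,\qquad\int_{|z|\leq1/\delta_0}|g-\chi|\,dz\leq\delta_0.
\end{equation}
We shall choose $\delta_0$ first and $\theta$ last. In what follows, $a\in\mathcal A_{k+1}$, the function $u$ solves $P_au=0$ on $[0,2]$ with $u(0)=g\in\mathcal G$, and $H(t)=U_0(t)g$. All constants and limits are uniform in $k,a,g,\iota$.

By Lemma~\ref{kernel}, for $1\leq t\leq2$, each $z$-derivative of $H$ is $O(\langle z\rangle^\sigma)$, uniformly in $\theta$ and $\delta_0$. Moreover,
\begin{equation}\label{HW}
H\to W\ \text{ and }\ e^{-A}H\to e^{-A}W\ \text{ locally uniformly as }\delta_0\to0,
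\end{equation}
uniformly in $\theta$ and $t\in[1,2]$.

Given $z_*=(x_*,v_*)$ and $d,V>0$, let
$$\omega=\big(1+(x-x_*)^2/d^2+(v-v_*)^2/V^2\big)^{\sigma/2}.$$
Then $|v\partial_x\omega|\leq\omega(|v_*|+V)/d$. Since $A\langle v\rangle^\sigma$ is bounded, we also have $|A\omega|\leq CV^{-\alpha}\omega$. Therefore $P_a(e^\mu\omega)\geq0$, where
$$\mu(t)=(t-t_1)\frac{|v_*|+V}d+CV^{-\alpha}\int_{t_1}^t\sup_xa.$$
As $\omega\to\infty$ at infinity, the maximum principle compares this supersolution with any bounded smooth solution. With $z_*=0$ and $d=V=1/\theta$, the bound (\ref{bbar}) gives
\begin{equation}\label{global}
|u(t,z)|\leq C_0B\langle\theta z\rangle^\sigma,\qquad0\leq t\leq2,
\end{equation}
where $C_0$ depends only on $\alpha$.

We also need a local version. Let $w$ be a bounded smooth solution of $P_aw=0$ in the strip $t_\iota\leq t\leq t_\iota+\kappa$, $|x-x_*|\leq d$, with $|w|\leq C_1\langle\theta(v-v_*)\rangle^\sigma$. For $1\leq V\leq1/\theta$,
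\begin{equation}\label{local}
|w(t_\iota+\kappa,z_*)|\leq\sup_{|x-x_*|\leq d,\ |v-v_*|\leq V}|w(t_\iota,z)|+CC_1\Big(e^{\kappa(|v_*|+V)/d+CV^{-\alpha}}-1\Big).
\end{equation}
To see this, call $m$ the supremum and compare $\pm w$ with $m+CC_1(e^\mu\omega-1)$. Here $\int\sup_xa\leq2$ over the time interval, and $\omega-1\geq c\langle\theta(v-v_*)\rangle^\sigma$ wherever $|x-x_*|=d$ or $|v-v_*|\geq V$.

\subsection{From one scale to the next}
We first show that the obstacles met before time $t_\iota$ have little effect at that time.

\begin{lemma}\label{invisible}
For every fixed $R>0$, $\ \sup_{|z|\leq R}|u(t_\iota,z)-H(t_\iota,z)|\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{invisible}]
Constants may depend on $R$. Choose a smooth function $0\leq\zeta(t,x)\leq1$ which vanishes for $|x|\geq Y$ and on the obstacles earlier than $t_\iota$. We take it equal to $1$ at the points with $|x|\leq Y/2$ that are at distance at least $\ell$ from those obstacles. Its gradient is $O(1/\ell)$ near the obstacles and $O(1/Y)$ for $Y/2\leq|x|\leq Y$. With $b'=b_{k+1}-b$, we have on $[0,t_\iota]$
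$$(X+A)(\zeta u)=(X\zeta)u-A(\zeta b'u).$$
We apply Duhamel's formula at $(t_\iota,z)$, where $\zeta=1$. It is justified by inserting a cutoff in $v$, which the absolutely convergent bounds below allow us to remove. In the notation of Lemma~\ref{kernel}, put
$$r=t_\iota-t,\qquad x'=x-rv+r^{1+1/\alpha}y,\qquad v'=v+r^{1/\alpha}w.$$
By (\ref{global}), $|u|\lesssim\langle v'\rangle^\sigma$ on the support of $\zeta$. The initial term $U_0(t_\iota)(\zeta(0,\cdot)g)$ equals $H(t_\iota)+o(1)$ by (\ref{p1}).

We shall use an elementary inequality. If $E$ is a union of intervals of length $\lambda$ with $\lambda'$-separated centers, $\lambda\leq\lambda'$, and $h\in W^{1,1}(\rr)$, then
\begin{equation}\label{sparse}
\int_{x'\in E}|h(y)|\,dy\leq\lambda r^{-1-1/\alpha}\|h'\|_{L^1}+\frac\lambda{\lambda'}\|h\|_{L^1}.
\end{equation}
It follows by bounding $\sup_I|h|$ by $\int_I|h'|+|I|^{-1}\int_I|h|$ on disjoint intervals $I$.

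\emph{The term $(X\zeta)u$.} It is bounded by $C|\nabla\zeta|(1+r^{(1+\sigma)/\alpha}|w|^{1+\sigma})$. Integrating in $w$ with (\ref{p1}), we see that it contributes at most
$$C\int_0^{t_\iota}\int|\nabla\zeta(t,x')|\big(r^{-1-1/\alpha}\langle y\rangle^{-1-\alpha}+r^{-1/2}\langle y\rangle^{-\sigma}\big)dx'dt.$$
The region $Y/2\leq|x'|\leq Y$, where $|y|\gtrsim Y$, gives $O(Y^{-\sigma})$. The obstacles at time $t_\iota-jS$, $1\leq j\leq1/S$, concern a time interval of length $O(\ell)$ on which $r$ is comparable to $jS$, and $O(1/L)$ intervals in $x'$ of length $O(\ell)$. By (\ref{sparse}), all the obstacles together give at most
$$C\sum_{1\leq j\leq1/S}\Big(\ell(jS)^{-1-1/\alpha}+\frac\ell L(jS)^{-1/2}\Big)\lesssim\ell S^{-1-1/\alpha}+\frac\ell{LS}\lesssim\theta^\eps.$$

\emph{The term $A(\zeta b'u)$.} We move $A$ onto the kernel, where it becomes $r^{-1}|D_w|^\alpha$. By (\ref{p2}), the function $h(y)=\int\langle w\rangle^\sigma||D_w|^\alpha p|\,dw$ belongs to $W^{1,1}$. On each of the time intervals $[t_\iota-jS,t_\iota-jS+S/2]$ that carry $b'$, we have $\int\sup_xb'\,dt\leq1$ by (\ref{bbar}). Using (S) and (\ref{sparse}), we bound the contribution by
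$$C\sum_{1\leq j\leq1/S}\frac1{jS}\Big(\ell^2(jS)^{-1-1/\alpha}+\frac\ell L\Big)\lesssim\ell^2S^{-2-1/\alpha}+\frac{\ell\,|\log S|}{LS}\lesssim\theta^\eps|\log\theta|.\qedhere$$
\end{proof}

\begin{lemma}\label{step}
If $\delta_0$ is small enough, and then $\theta$ is small enough, for every $\iota\in\mathcal I$ we have
$$(u\circ\Gamma_\iota)(0,\cdot)=c+c'g',\qquad g'\in\mathcal G,\quad c,c'\in\rr,\quad|c'|\geq c_1.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{step}]
Write $u'(z)=(u\circ\Gamma_\iota)(0,z)=u(t_\iota+\kappa,z_*)$, where $z_*=(x_\iota+\ell x,v_\iota+\theta v)$. Note that $|z_*|\leq1+\theta|z|$. Define
$$c=H(\iota),\qquad c'=((e^{-A}-1)H)(\iota),\qquad g'=(u'-c)/c'.$$
By (\ref{c1}) and (\ref{HW}), we have $|c|\leq2$ and $c_1\leq|c'|\leq2$ if $\delta_0$ is small.

\emph{The growth condition.} Fix $R_0$ with $C_0B(3/R_0)^\sigma\leq1$. If $\theta|z|\geq R_0$ and $\theta\leq1/R_0$, then
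$$\langle\theta z_*\rangle\leq2+\theta^2|z|\leq3\theta|z|/R_0,$$
and (\ref{global}) gives $|u'(z)|\leq\langle\theta z\rangle^\sigma$.

If $\theta|z|\leq R_0$, we apply (\ref{local}) to $u$ with $d=1$ and $C_1=2C_0B$. Fix $V$, depending only on $\alpha$, so that the last term in (\ref{local}) is at most $1$ for small $\theta$. Since $0\leq W\leq1$, we may choose $\delta_0$ by (\ref{HW}) so that $|H|\leq3/2$ on the ball of radius $R_0+V+2$. By Lemma~\ref{invisible}, the supremum in (\ref{local}) is then at most $2$ for small $\theta$, and $|u'(z)|\leq3$.

In both cases $|g'(z)|\leq5c_1^{-1}\langle\theta z\rangle^\sigma$, which gives the first condition in (\ref{G}).

\emph{The profile.} Now $\delta_0$ is fixed. Let $\delta>0$, $|z|\leq1/\delta_0$ and $||x|-1|\geq\delta$. Take $d=\delta\ell/2$. For small $\theta$, on the strip of (\ref{local}) around $x_*$, the coefficient $a$ coincides with the function of time
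$$\tilde a(t)=1+\chi(x)\kappa^{-1}\varphi((t-t_\iota)/\kappa).$$
Hence the function of $(t,v)$
$$\tilde u(t,\cdot)=\exp\Big(-A\int_{t_\iota}^t\tilde a\Big)H(t_\iota,x_\iota,\cdot)$$
solves the same equation as $u$ in this strip. It is also bounded by $C\langle\theta\,\cdot\rangle^\sigma$.

We apply (\ref{local}) to $u-\tilde u$. For fixed $V$, the supremum tends to $0$ with $\theta$, by Lemma~\ref{invisible} and the bound on $\partial_xH$. Also $\kappa/d=2\theta/\delta\to0$. Letting $\theta\to0$ and then $V\to\infty$, we obtain
$$u'(z)=\big(e^{-(\kappa+\chi(x))A}H\big)(t_\iota,x_\iota,v_\iota+\theta v)+o(1)=c+c'\chi(x)+o(1),$$
uniformly for such $z$. On the rest of the ball $\{|z|\leq1/\delta_0\}$, the function $g'$ is bounded by $5/c_1$. Choosing $\delta$ small and then $\theta$ small gives the second condition in (\ref{G}).
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition~\ref{P3}]
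Define
$$\mathcal N(u)=\int_Z\int_{-1}^1\int_{-1}^1\frac{|u(t,x,v)-u(t,x,v')|^2}{|v-v'|^{1+2s}}\,dvdv'dtdx.$$
Let $m_k$ be the infimum of $\mathcal N(u)$ over all $a\in\mathcal A_k$ and all solutions with $u(0)\in\mathcal G$. We have $\mathcal A_0=\{1\}$, and $W$ is not independent of $v$ on $Z\times[-1,1]$. By (\ref{HW}), $m_0>0$ if $\delta_0$ is small.

The sets $\Gamma_\iota(Z\times[-1,1])$ lie in $Z\times[-1,1]$ and have disjoint projections in $(t,x)$. By scaling, (\ref{Ak}) and Lemma~\ref{step},
$$m_{k+1}\geq(\#\mathcal I)\,\theta^{2+2\alpha-2s}c_1^2\,m_k.$$
Since $\#\mathcal I\geq c\,\theta^{-\alpha-\min(\alpha,1)-1+2\eps}$, with $c>0$ independent of $\theta$, this gives
$$m_{k+1}\geq c\,c_1^2\,\theta^{\max(\alpha,1)-2s+2\eps}\,m_k.$$
The exponent of $\theta$ is negative. We fix $\theta$ so small that $m_{k+1}\geq2m_k$ for all $k$.

Take $a^{(k)}=1+b_k$, $\Lambda=1+2/\kappa$, and a fixed $g\in\mathcal G\cap C_0^\infty$. Let $u_k$ be the corresponding solution for $t\geq0$. Set $w_k=\zeta u_k$, where $\zeta\in C_0^\infty((0,3)\times\rr^2)$ equals $1$ on $Z\times[-1,1]$. The energy estimate bounds $\langle D_v\rangle^{\alpha/2}u_k$ in $L^2((0,3)\times\rr^2)$ uniformly in $k$. Hence $w_k$ and
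$$P_{a^{(k)}}w_k=(X\zeta)u_k+a^{(k)}[A,\zeta]u_k$$
are bounded in $L^2$. On the other hand, $\||D_v|^sw_k\|^2\geq c_s\mathcal N(u_k)\geq c_s2^km_0$.
\end{proof}

We can now finish the proof of Theorem~\ref{T2}. Let $s_\sigma<s\leq\alpha$. Then $\alpha>1/2$ and $s_\sigma=\max(\alpha,1)/2$. After decreasing $s$, we may assume $s<1$.

If $n\geq2$, multiply $w_k(t,x_1,v_1)$ by a fixed non-zero test function of the other variables $(x',v')$. The conclusions of Proposition~\ref{P3} persist, because $0\leq|\eta|^\alpha-|\eta_1|^\alpha\leq|\eta'|^\alpha$.

Choose maps $\Gamma_j$ of the form (\ref{Gamma}) such that the sets $\Gamma_j(K_0)$ are contained in $K$ and lie over disjoint time intervals $I_j$. Put $a=a^{(k_j)}\circ\Gamma_j^{-1}$ for $t\in I_j$, and $a=1$ at the other times. Put $u_j=\lambda_jw_{k_j}\circ\Gamma_j^{-1}$. We choose $\lambda_j>0$ so that $\|Pu_j\|+\|u_j\|\leq1$ whatever $k_j$ is, and then $k_j$ so that $\||D_v|^su_j\|\geq j$. By (\ref{rb}), $\|N^su_j\|\to\infty$ as well. \qed

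\section{Proof of Theorem~\ref{T3}}\label{S5}

All functions in this section are real. Fix $0\neq b\in C_0^\infty(0,1)$, so small that $|b|+|b'|\leq1/2$, and fix $\eps$ with
$$0<5\eps<\kappa_0:=\frac\alpha4\int_0^1y^{\alpha-1}b(y)^2dy.$$
Note that $\eps<1$. The two values of the coefficient will be $\eps$ and $1/\eps$.

\begin{proposition}\label{P4}
Let $\Omega\subset\rr^{2n+1}$ be a bounded open box, $w\in C_0^\infty(\Omega)$ and $\delta>0$. There exist $u\in C_0^\infty(\Omega)$ and a Borel function $a$ with values in $\{\eps,1/\eps\}$ such that
$$\|u-w\|\leq\delta,\qquad\|P_au\|\leq\|Aw\|_{L^2(\Omega^c)}+\delta.$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P4}]
Let
$$\cD u=(-Xu,Au),\qquad\Phi_0(p,q)=\min\big((p-\eps q)^2,(p-q/\eps)^2\big).$$
For each test function $u$, there is a coefficient $a$ as in the statement with $\|P_au\|^2=\int\Phi_0(\cD u)$. Let $\mathcal J(w)$ be the infimum of $\liminf\int\Phi_0(\cD u_j)$ over all sequences $u_j\in C_0^\infty(\Omega)$ tending to $w$ in $L^2$. This functional is lower semicontinuous for the $L^2$ norm.

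Call $\Phi:\rr^2\to[0,\infty)$ \emph{admissible} if it is continuous, even, homogeneous of degree $2$, and
\begin{equation}\label{adm}
\mathcal J(w)\leq\int_\Omega\Phi(\cD w)+\int_{\Omega^c}\Phi_0(\cD w)\qquad\text{for all }w\in C_0^\infty(\Omega).
\end{equation}
The function $\Phi_0$ is admissible. It suffices to prove that $\Phi=0$ is admissible, since $Xw=0$ outside $\Omega$.

\emph{Three oscillations.} With $y$ the fractional part of $m^\alpha t$, consider the smooth functions
$$\phi_m^1=-m^{-1}\sin(mt),\quad\phi_m^2=m^{-\alpha}\cos(mv_1),\quad\phi_m^3=m^{-\alpha}b(y)\cos(m^{1+\alpha}x_1-ymv_1).$$
The last phase is annihilated by $X$ on the support of $b(y)$. As $m\to\infty$, the bounded functions $\cD\phi_m^i$ therefore become distributed, on every box, like the random vectors
$$Y_1=(\cos\vartheta,0),\qquad Y_2=(0,\cos\vartheta),\qquad Y_3=(-b'(y),y^\alpha b(y))\cos\vartheta,$$
where $(\vartheta,y)$ is uniform on $[0,2\pi]\times[0,1]$. For $\psi\in C_0^\infty(\Omega)$, both $\psi\phi_m^i$ and $\cD(\psi\phi_m^i)-\psi\cD\phi_m^i$ tend to $0$ in $L^2$. For the component $A$, this follows from
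$$\big||\eta+\eta_0|^\alpha-|\eta_0|^\alpha\big|\lesssim m^{\max(\alpha-1,0)}\langle\eta\rangle^2,\qquad|\eta_0|\leq m.$$
Applying (\ref{adm}) to $w+\psi\phi_m^i$ and letting $m\to\infty$, we get
$$\mathcal J(w)\leq\int_\Omega\mathbb E\,\Phi(\cD w+\psi Y_i)+\int_{\Omega^c}\Phi_0(\cD w).$$
By density, this holds for all $\psi\in L^2(\Omega)$. Choosing $\psi$ pointwise, we see that
$$T_{i,k}\Phi(e)=\min_{|\lambda|\leq k|e|}\mathbb E\,\Phi(e+\lambda Y_i),\qquad e\in\rr^2,$$
is admissible whenever $\Phi$ is.

\emph{The limit function.} The admissible functions $\Phi_k=T_{1,k}T_{2,k}T_{3,k}\Phi_{k-1}$ decrease to an upper semicontinuous function $F$. It is even and homogeneous of degree $2$, with $0\leq F\leq\Phi_0$. It satisfies (\ref{adm}) by dominated convergence, and
\begin{equation}\label{submean}
F(e)\leq\mathbb E\,F(e+\lambda Y_i),\qquad e\in\rr^2,\ \lambda\in\rr,\ i=1,2,3.
\end{equation}
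The cases $i=1,2$ show that $F$ is convex in each variable separately. Indeed, on a segment parallel to an axis, $F$ minus its affine interpolant cannot have a positive maximum, as (\ref{submean}) would fail at the last maximizing point. Moreover, $F$ vanishes on the lines $p=\eps q$ and $q=\eps p$.

Let $c=F(-1,1)$ and $p<0<q$. If $|p|\leq q$, we use convexity in $p$ on $[-q,\eps q]$. If $q\leq|p|$, we use convexity in $q$ on $[\eps p,|p|]$. In both cases,
$$F(p,q)\leq c\big(-pq+\eps(p^2+q^2)\big).$$
The vector $Y_3$ has mean zero and length at most $1/2$. The mean of the product of its components is $-\frac12\int y^\alpha bb'\,dy=\kappa_0$. Thus (\ref{submean}) with $e=(-1,1)$, $\lambda=1$ and $i=3$ gives
$$c\leq c(1-\kappa_0+5\eps),$$
which forces $c=0$. So $F$ also vanishes on the line $p=-q$. If $|p|\leq|q|$, then $p$ lies between $-q$ and $q/\eps$. If $|q|\leq|p|$, then $q$ lies between $-p$ and $p/\eps$. By separate convexity, $F=0$ everywhere.
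\end{proof}

To prove Theorem~\ref{T3}, choose open boxes $\Omega_j=I_j\times\Omega'\subset K$ with disjoint time intervals $I_j$, and non-zero functions $\psi_j\in C_0^\infty(\Omega_j)$. Let $w_j$ be $\psi_j\cos(m_j(t+x_1+v_1))$, normalized in $L^2$. Outside $\Omega_j$, the function $Aw_j$ is an oscillatory integral with a non-singular kernel. Hence, for $m_j$ large enough,
$$\|Aw_j\|_{L^2(\Omega_j^c)}\leq1/j,\qquad\|\un_{\min(|\tau|,|\xi|,|\eta|)\leq j+1}\,w_j\|\leq1/j.$$
Proposition~\ref{P4} with $\delta=1/j$ provides a function $u_j$ and a coefficient, which we take as the definition of $a$ for $t\in I_j$. At the other times we set $a=\eps$. Then
$$\|u_j\|\to1,\qquad\|P_au_j\|\leq2/j,\qquad\|\un_{\min(|\tau|,|\xi|,|\eta|)\leq j+1}\,u_j\|\leq2/j.$$
The last bound shows that $(P-P_a)u_j\to0$, and that the three norms in the theorem tend to infinity. It only remains to normalize $u_j$. \qed

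\section{Appendix}

\subsection{The solution operator with constant coefficient}
The boundedness of $T$ below is known \cite{A,CZ}. We include a proof because we also need the commutator bound.

\begin{lemma}\label{const}
Let $0<\alpha<1$, and let $G$ be the forward solution operator of $X+A$. Then $T=AG$ and $GA$ are bounded on $L^2$, and $X+A+\lambda:\cH\to L^2$ is an isomorphism for $\lambda>0$. The operators \emph{(\ref{chij})} satisfy
$$\sum_j\|[T,\chi_j]g\|^2\lesssim m^{-2}\|g\|^2.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{const}]
After a Fourier transform in $(x,v)$, these operators act separately on each characteristic line of $\partial_t-\xi\cdot\partial_\eta$. Such a line can be parametrized by $y=N^\alpha(t-t_*)$, for a suitable $t_*$, so that $|\eta|^\alpha=N^\alpha f(y)$ with $f(y)=(b^2+y^2)^{\alpha/2}$ and $b\geq0$. The kernels of $T$ and $GA$ are then
$$f(y)e(y,y')\quad\text{and}\quad f(y')e(y,y'),\qquad e(y,y')=\un_{y'<y}\exp\Big(-\int_{y'}^yf\Big).$$
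The $\ell^2$ norm in $j$ of the kernels of $[T,\chi_j]$ is at most $Cm^{-1}f(y)e(y,y')|\log(f(y)/f(y'))|$.

Put $F=1+f$. Since $f\geq1$ outside $[-1,1]$, for $y'<y$ we have
$$2+2\int_{y'}^yf\geq\int_{y'}^yF\geq c|y-y'|(F(y)+F(y')).$$
Also $F(y)\leq F(y')(2+|y-y'|)$, and the same holds with $y$ and $y'$ exchanged. Using $f\log(F/f)\leq1$, we get
$$f(y)\Big|\log\frac{f(y)}{f(y')}\Big|\lesssim F(y)\Big(1+|y-y'|+\log_+\frac1{f(y')}\Big).$$
So, apart from the factor $m^{-1}$, the three kernels are bounded by a constant times
$$\Big(1+\log_+\frac1{f(y')}\Big)\min_{y_*\in\{y,y'\}}F(y_*)e^{-c'|y-y'|F(y_*)}.$$
Without the logarithm, this kernel passes Schur's test. The logarithm is non-zero only where $F(y')\leq2$, and it is at most $\alpha\log_+(1/|y'|)$. That part is therefore Hilbert--Schmidt. All these bounds are uniform in $b$.

Finally, the inverse of $X+A+\lambda$ is obtained by multiplying the kernel of $G$ by $e^{-\lambda(t-t')}$. It maps $L^2$ into $\cH$ by Young's inequality and the bound for the kernel of $T$.
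\end{proof}

\subsection{The fundamental solution}
Let $n=1$ and $0<\alpha<2$. Solving $(X+A)u=0$ on the Fourier side gives
$$U_0(r)g(x,v)=\int g\big(x-rv+r^{1+1/\alpha}y,\ v+r^{1/\alpha}w\big)p(y,w)\,dydw,\qquad\hat p(\xi,\eta)=\exp\Big(-\int_0^1|\eta-t\xi|^\alpha dt\Big).$$
Only the following standard bounds are used; sharper ones can be found in \cite{AN}.

\begin{lemma}\label{kernel}
The function $p$ is a probability density and, for every multi-index $\gamma$,
\begin{equation}\label{p1}
|\partial^\gamma p(y,w)|\leq C_\gamma(1+|y|+|w|)^{-2-\alpha},
\end{equation}
\begin{equation}\label{p2}
\langle w\rangle^\sigma|D_w|^\alpha\partial^\gamma p\in L^1(\rr^2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{kernel}]
We have
$$-\log\hat p=\int(1-\cos(y\xi+w\eta))\,\nu(y,w)\,dydw,\qquad\nu=c_{1,\alpha}|w|^{-2-\alpha}\un_{0\leq-y/w\leq1}.$$
Split $\nu=\nu_1+\nu_2$, with $\nu_2=\un_{|w|>1}\nu$. Then
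$$p=p_1*e^{-\|\nu_2\|_{L^1}}\sum_{j\geq0}\frac{\nu_2^{*j}}{j!},$$
where $p_1$ is the probability density associated in the same way with $\nu_1$. The function $-\log\hat p_1$ is smooth, has derivatives of polynomial growth, and is at least $c|(\xi,\eta)|^\alpha-C$. Hence $p_1$ is a Schwartz function.

The functions bounded by a multiple of $(1+|y|+|w|)^{-2-\alpha}$ form a Banach algebra under convolution on $\rr^2$, and $\nu_2$ belongs to it. This proves (\ref{p1}). For (\ref{p2}), note that $|D_w|^\alpha\partial^\gamma p_1=O(\langle y\rangle^{-2}\langle w\rangle^{-1-\alpha})$, and that the second factor of $p$ is a probability measure with a finite moment of order $\sigma<\alpha$.
\end{proof}

\end{document}
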